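\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\id}{\operatorname{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Corep}{\operatorname{Corep}}
\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\C}{\mathcal C}
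\newcommand{\X}{\mathcal X}

\begin{document}

\title[Involutory fiber functors for quantum groups]{Involutory fiber functors for quantum groups of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct fiber functors for quantum groups of arbitrary rank which come neither from Hopf $2$-cocycles nor from Levi subgroups. Namely, for every $N\ge 2$ and infinitely many $q>1$, we show that $\Rep(PGL_q(N))$ is the category of comodules over a Hopf algebra with $S^2=\id$. For odd $N$ we prove the same for $GL_q(N)$. The construction rests on a new family of Hecke type solutions of the braid equation, whose coefficients are values of the quantum dilogarithm at real quadratic points. For $N=3$ we also obtain unitary fiber functors from systems of $d^2$ equiangular lines in $\CC^d$. In particular, for $q=1+\sqrt2$ the quantum group $SU_q(3)$ is monoidally equivalent to a compact quantum group of Kac type, whose dual has property (T).
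\end{abstract}

\maketitle

\section{Introduction}

A basic problem about a tensor category $\C$ is to describe its fiber functors, i.e., to find all Hopf algebras whose category of comodules is $\C$. If $\C=\Corep(H)$, then the fiber functors which preserve dimensions are given by Hopf $2$-cocycles for $H$ \cite{EG1}. For algebraic groups and their $q$-deformations, the known answers are expressed in terms of small subgroups. Thus, Etingof and Gelaki show in \cite{EG2} that an invariant Hopf $2$-cocycle for a connected affine algebraic group is determined by a commutative normal subgroup with a non-degenerate skew form (see \cite{EG3,Ge} for recent work on cocycles which are not invariant). Similarly, if $G$ is a compact simple Lie group and $q\ne 1$ is positive, then every dimension preserving unitary fiber functor on $\Rep(G_q)$ factors through the maximal torus \cite{NY}.

Much less is known about fiber functors which change dimensions. For $SL_q(2)$ they are classified by bilinear forms \cite{Bi,BDV}. In higher rank one can restrict to a Levi subgroup built from copies of $SL_q(2)$; this is Gurevich's gluing of Hecke symmetries \cite{Gu}. It is natural to ask whether anything else exists. The sharpest form of this question is whether $\Rep(G_q)$, $q>1$, has a {\em pivotal} fiber functor. For such a functor, dimensions become quantum dimensions and the Hopf algebra is involutory, and it cannot come from a Hopf $2$-cocycle or from a proper Levi subgroup (Lemma \ref{levi}). In the unitary setting, this asks for a compact quantum group of Kac type which is monoidally equivalent to $G_q$.

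The only example for a simple group of rank $\ge2$ that we know of is in type $B_2$, for a single value of $q$, and comes from the Higman--Sims graph \cite{Ku2}. In type $A$, affine buildings give exotic fiber functors in positive characteristic \cite{Jo}, and over $\CC$ they give Kac type quantum groups with other representation categories \cite{VV}.

The purpose of this paper is to answer the question in type $A$, in every rank. Our main result, Theorem \ref{mainth} together with Corollary \ref{families}, gives a pivotal fiber functor on
\begin{itemize}
\item $\Rep(PGL_q(N))$, for every $N\ge2$, if $q+q^{-1}>2$ is an integer congruent to $2$ modulo $(N-1)!$;
\item $\Rep(GL_q(N))$, for every odd $N\geq 3$, if $q-q^{-1}$ is a positive even integer.
\end{itemize}
As in \cite{EG2}, we start from a commutative group $A$ with a non-degenerate bicharacter. Here $A\cong(\Z/d)^2$, where $d$ is the quantum integer $[N]_q$. We show in Theorem \ref{braid} that the operator
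$$R=\frac1d\sum_{a\in A}E^+(a)\,U(a)\in\End(\CC^d\ot\CC^d)$$
satisfies the braid and Hecke relations. In this formula the $U(a)$ are tensor products of Weyl--Heisenberg operators, and $E^+$ is a finite quantum dilogarithm attached to the real quadratic unit $q^{2N}$. So $R$ has the shape of Belavin's elliptic $R$-matrix \cite{Be}, with complex tori replaced by real quadratic lattices.

Furthermore, for $N=3$ the relations turn out to be the equations for $d^2$ equiangular lines in $\CC^d$ with Weyl--Heisenberg symmetry, whose existence for all $d$ was conjectured by Zauner \cite{Za}. We prove in Theorem \ref{unitary} that if $t^2+t+1$ has a root modulo $d$, then such lines give a {\em unitary} fiber functor on $\Rep(SU_q(3))$, where $[3]_q=d$. For $d=7$ this yields an explicit compact quantum group of Kac type with the fusion rules of $SU(3)$, whose dual has property (T) (Corollary \ref{kac}).

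Let us indicate what is taken from earlier work. The functions $E^\pm$ are, up to normalization, the values of the Shintani--Faddeev cocycle studied by Kopp \cite{Ko}. Appleby, Flammia and Kopp \cite{AFK} proposed to use these values to construct equiangular lines and subspaces. The pentagon identity in Theorem \ref{dilog}(4) is a finite version of an identity of Andersen and Kashaev \cite{AK}. To our knowledge it is due to Radchenko and Wheeler \cite{RW}, who relate it to near-group categories and to the conjectures of \cite{AFK}. We claim no novelty for Theorem \ref{dilog}, but we prove it in full, since we need its exact form at the origin. Braid group representations in twisted group algebras go back to Goldschmidt and Jones \cite{GJ} (see also \cite{Ro}). What is new here, as far as we know, is the $R$-matrix and the fiber functors.

The paper is arranged in the following way. Section 2 contains preliminaries, including the passage from $R$-matrices to fiber functors. In Section 3 we construct the functions $E^\pm$, and in Section 4 we derive the braid relation from their properties. In Section 5 we prove Theorem \ref{mainth}. Finally, Section 6, which is independent of Sections 3--5, treats the unitary case.

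\section{Preliminaries}

The ground field is $\CC$. We write $e(z):=\exp(2\pi iz)$. For a real number $q>1$, we set
$$h:=q-q^{-1},\qquad [N]_q:=(q^N-q^{-N})/h.$$

\subsection{Pivotal fiber functors}
A fiber functor $F$ on a tensor category $\C$ defines a Hopf algebra $H$ with $\C\cong\Corep(H)$. Suppose $\C$ has a pivotal structure $\psi_M:M\to M^{**}$. Then $F(\psi_M)$ is an automorphism of the vector space $F(M)$. The left and right dimensions of $M$ are the traces of this automorphism and its inverse, and $S^2$ acts on the matrix coefficients of $M$ by conjugation with it. We call $F$ {\em pivotal} if $F(\psi_M)=\id$ for all $M$. In this case $S^2=\id$, and $\dim F(M)$ equals both dimensions of $M$.

For $G=GL_N$, let $\Rep(G_q)$ be the semisimple category of finite dimensional $U_q(\mathfrak{gl}_N)$-modules of type $1$, with the standard pivotal structure given by $K_{2\rho}$. It is $\Z$-graded, with the vector representation in degree $1$. The degree $0$ part is $\Rep(G_q)$ for $G=PGL_N$.

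\begin{lemma}\label{levi}
Let $G$ be $GL_N$ or $PGL_N$, $N\ge2$, and let $F$ be a pivotal fiber functor on $\Rep(G_q)$. Then $F$ does not come from a Hopf $2$-cocycle for $\mathcal O(G_q)$, and it does not factor through the restriction to a proper standard Levi subgroup $L$.
\end{lemma}

\begin{proof}
The adjoint representation goes to a space of dimension $[N]_q^2-1>N^2-1$, which gives the first claim.

Suppose that $F=F'\circ\operatorname{Res}$. The element $K_{2\rho}$ defines a pivotal structure $\psi$ on $\Rep(L_q)$, and $F'(\psi_M)=\id$ whenever $M$ is a direct summand of a restriction. This applies to the one dimensional module $M$ of weight $\chi:=2\rho-2\rho_L$, since $\chi$ is dominant. So the two dimensions $q^{\pm(2\rho,\chi)}$ of $M$ are equal. But $\chi$ is a nonempty sum of positive roots, so $(2\rho,\chi)>0$, a contradiction.
\end{proof}

\subsection{Hecke symmetries}
Let $\mathcal S$ be the HOMFLYPT skein category of framed oriented tangles, with parameters $h$ and $q^N$. We use two facts about it \cite[Theorems 1.1 and 1.3]{Br} (the first goes back to \cite{Tu}).

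(S1) As a strict linear monoidal category, $\mathcal S$ is generated by objects $V,V'$ and morphisms $R\in\End(V\ot V)$, $\coev:\mathbf 1\to V'\ot V$ and $\ev:V\ot V'\to\mathbf 1$. The relations are the Hecke relation $R^2=hR+1$, the braid relation, the zigzag identities, the invertibility of
$$R^\flat:=(1\ot1\ot\ev)(1\ot R\ot1)(\coev\ot1\ot1):V\ot V'\to V'\ot V,$$
and $q^N\ev\circ(R^\flat)^{-1}\circ\coev=[N]_q$. The cup and cap with the opposite orientation are $q^N(R^\flat)^{-1}\circ\coev$ and $q^N\ev\circ(R^\flat)^{-1}$.

(S2) The pivotal category $\Rep(GL_q(N))$ is the quotient of the additive idempotent completion of $\mathcal S$ by the tensor ideal generated by the $q$-antisymmetrizer in $\End(V^{\ot(N+1)})$.

\begin{proposition}\label{hecke}
Let $V_i$, $i\in\Z$, be vector spaces of dimension $[N]_q$, and let $R_i\in\End(V_i\ot V_{i+1})$ satisfy the following conditions:
\begin{enumerate}
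\item $R_i^2=hR_i+1$ and $R_iR_{i+1}R_i=R_{i+1}R_iR_{i+1}$.
\item Both partial traces of $R_i$ are equal to $q^N\id$.
\item The map $\End(V_{i+1})\to\End(V_i)$, $x\mapsto\Tr_2(R_i(1\ot x))$, is bijective.
\end{enumerate}
Then $\Rep(PGL_q(N))$ has a pivotal fiber functor. If $V_i$ and $R_i$ do not depend on $i$, then so does $\Rep(GL_q(N))$.
\end{proposition}

\begin{proof}
Let $\mathcal M$ be the category of families $(M_{ij})_{i,j\in\Z}$ of finite dimensional vector spaces which vanish for large $|i-j|$, with $(M\ot M')_{ij}:=\bigoplus_kM_{ik}\ot M'_{kj}$ and the obvious pivotal structure. Send $V$ to the family with $V_i$ in position $(i,i+1)$, $V'$ to its dual, $R$ to $(R_i)$, and $\ev,\coev$ to the standard maps.

The components of $R^\flat$ are the maps in (3). By (2), they multiply the identity operator by $q^N$, and they multiply traces by $q^N$. Hence the relations in (S1) hold, and the oppositely oriented cup and cap also go to the standard maps. So we get a pivotal functor $\mathcal S\to\mathcal M$.

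The $q$-antisymmetrizer on $N+1$ strands has categorical trace $0$. Its image is therefore a family of idempotent operators of trace $0$, so it vanishes. By (S2), we get a pivotal tensor functor $\Rep(GL_q(N))\to\mathcal M$. It takes objects of degree $0$ to families supported on the diagonal, so its $(0,0)$ component is a pivotal fiber functor on $\Rep(PGL_q(N))$. If the data do not depend on $i$, the same argument applies with $\Vect$ in place of $\mathcal M$.
\end{proof}

\subsection{Real quadratic lattices}
Let $\tau>1$ be such that $\tau+\tau^{-1}\in\Z$, and let $\Lambda:=\Z+\Z\tau=\Z[\tau^{\pm1}]$. Denote by $x\mapsto x'$ the conjugation of the real quadratic field $\mathbb Q(\tau)$, so that $\tau'=\tau^{-1}$. For $x,y\in\mathbb Q(\tau)$, set
$$m(x):=\frac{x-x'}{\tau-\tau'},\qquad \omega(x,y):=m(x'y).$$
Then $\lambda\equiv m(\lambda)\tau\pmod\Z$ for $\lambda\in\Lambda$, and $\omega$ is a unimodular skew form on $\Lambda$. We have
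\begin{equation}\label{mform}
m(xy)=m(x)y+x'm(y),\qquad \omega(xy,z)=\omega(y,x'z).
\end{equation}

\section{The finite quantum dilogarithm}

Fix $\tau$ as above, and let $\gamma:=\tau^n$, $n\ge1$. The group
$$\Gamma:=(\gamma-1)^{-1}\Lambda/\Lambda$$
has order $\gamma+\gamma^{-1}-2$. It carries the non-degenerate symmetric bicharacter
$$\langle v,w\rangle:=e\big(\omega((\gamma-1)v,w)\big),$$
which is invariant under multiplication by $\tau$.

\begin{theorem}\label{dilog}
There exist functions $E^\pm:\Gamma\to\CC^\times$ with the following properties:
\begin{enumerate}
\item $E^+(v)=E^-(v)$ for $v\ne0$, and $E^\pm(0)=\gamma^{\pm1/2}$.
\item $E^\pm(\tau v)=E^\pm(v)$.
\item The function $g(v):=E^+(v)E^-(-v)$ satisfies $g(v+w)=g(v)g(w)\langle v,w\rangle$.
\item For all $(u,w)\ne(0,0)$,
$$\sum_{v\in\Gamma}\frac{E^+(v+u)}{E^-(v)}\langle v,w\rangle=(\gamma^{1/2}-\gamma^{-1/2})\,\frac{E^+(u)E^+(w)}{E^-(u+w)}.$$
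\end{enumerate}
\end{theorem}

The proof occupies the rest of this section.

\subsection{Faddeev's function}
For $\im z>0$, set
$$\varpi(z):=\exp\Big(-\sum_{k\ge1}\frac{e(kz)}{k(1-e(k\tau))}\Big).$$
The series converges, since $|1-e(k\tau)|^{-1}=O(k)$ for the quadratic irrational $\tau$. We have $\varpi(z)\to1$ uniformly as $\im z\to\infty$, and
$$\varpi(z+1)=\varpi(z),\qquad \varpi(z+\tau)=\varpi(z)/(1-e(z)).$$

\begin{lemma}\label{faddeev}
The function $\varphi(z):=\varpi(z)/\varpi(\tau z)$ extends to a meromorphic function on $\CC$, whose zeros and poles lie in $\Lambda\setminus\{0\}$.
\end{lemma}

\begin{proof}
Set $y:=z+\tau^{-1}$. Since $e(\tau)=e(-1/\tau)$, we have
$$\log\varphi(z)=\sum_{k\ge1}\Big(\frac{e(ky)}{k(1-e(k/\tau))}+\frac{e(k\tau y)}{k(1-e(k\tau))}\Big)
=-\int_{\R+i0}\frac{\exp(ys)}{(\exp(s)-1)(\exp(s/\tau)-1)}\frac{ds}s$$
for $\im z>0$ and $-\tau^{-1}<\re z<1$. The second equality is obtained by moving the contour upwards and summing the residues. The integral is holomorphic in the whole strip $-\tau^{-1}<\re z<1$. The equation $\varphi(z+\tau^{-1})=(1-e(z+\tau^{-1}))\varphi(z)$ now gives the continuation and the claim about zeros and poles.
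\end{proof}

\subsection{The function $\Phi$}
Consider the one dimensional complex Lie group
$$\X:=\{(x,y)\in\CC^2\mid y-\gamma x\in\Lambda\}/\Z^2.$$
Set $r:=m(\gamma)>0$. For $p=(x,y)\in\X$, write $\lambda:=y-\gamma x$ and
$$X_p:=e(x),\qquad Y_p:=e(y),\qquad L(p):=rx+m(\lambda).$$
The group of components of $\X$ is $\Lambda/(\Z+\Z\gamma)\cong\Z/r$, and $L$ is a homomorphism which maps each component isomorphically onto $\CC$. Set
$$\alpha:=(\tau,0),\qquad\beta:=(0,\tau),\qquad\nu:=\alpha+\beta.$$
By (\ref{mform}), $L(\alpha)=-\gamma^{-1}$ and $L(\beta)=1$. Since $\beta$ generates the group of components and $\gamma$ is irrational, $\Z\alpha+\Z\beta$ is dense in $L^{-1}(\R)$. Consequently,
\begin{equation}\label{liouville}
\text{\em a meromorphic function on $\X$ with periods $\alpha$ and $\beta$ is constant.}
\end{equation}

Define a holomorphic bicharacter of $\X$ by
$$B(p_1,p_2):=e\big(L(p_1)y_2+m(\gamma^{-1}\lambda_2)x_1\big).$$
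Using (\ref{mform}), one checks that $B$ is well defined, and that
$$B(\alpha,p)=B(p,\alpha)=X_p^{-1},\qquad B(\beta,p)=B(p,\beta)=Y_p.$$
By (\ref{liouville}), $B$ is symmetric. On the identity component we have $B(p_1,p_2)=e(\gamma L(p_1)L(p_2)/r)$. As $\ker L$ is finite, it follows that for all $p_1,p_2$,
\begin{equation}\label{absB}
|B(p_1,p_2)|=\exp\big(-2\pi\gamma r^{-1}\im(L(p_1)L(p_2))\big).
\end{equation}

For $\im L(p)>0$, set $\Phi(p):=\varpi(x)/\varpi(y)$. Then $\Phi(p)\to1$ as $\im L(p)\to+\infty$, and
\begin{equation}\label{fe}
\Phi(p+\alpha)=\frac{\Phi(p)}{1-X_p},\qquad\Phi(p+\beta)=(1-Y_p)\Phi(p).
\end{equation}

\begin{lemma}\label{Phi}
The following hold:
\begin{enumerate}
\item $\Phi$ extends to a meromorphic function on $\X$. Its poles and zeros are simple, and form the sets
$$\mathcal P:=\{j\alpha+k\beta\mid j\ge1,\ k\le0\},\qquad\mathcal Z:=\{j\alpha+k\beta\mid j\le0,\ k\ge1\}.$$
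\item $\Phi(j\nu)=\Phi(0)$ for $j\le0$, and $\Phi(j\nu)=\gamma\Phi(0)$ for $j\ge1$.
\item The function $\Psi(p):=\Phi(p)\Phi(\nu-p)$ is holomorphic without zeros, and
$$\Psi(p_1+p_2)\Psi(0)=\Psi(p_1)\Psi(p_2)B(p_1,p_2).$$
Moreover, $\Phi(p)/\Psi(p)\to1$ as $\im L(p)\to-\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have
$$\Phi(p)=\varphi(x)\varphi(\tau x)\cdots\varphi(\tau^{n-1}x)\,\frac{\varpi(\gamma x)}{\varpi(\gamma x+\lambda)},$$
and the last factor is a finite product of terms $(1-e(\gamma x+k\tau))^{\pm1}$, $k\in\Z$. By Lemma \ref{faddeev}, $\Phi$ is meromorphic, its zeros and poles lie in $\Lambda^2/\Z^2=\Z\alpha+\Z\beta$, and it has order $0$ at the origin. The orders at the other points follow from (\ref{fe}).

(2) We have $\Phi(p+\nu)/\Phi(p)=(1-Y_p)/(1-X_p)$. This equals $1$ at $p=j\nu$ for $j\ne0$, and tends to $\gamma$ as $p\to0$.

(3) The zeros and poles cancel, since $\nu-\mathcal P=\mathcal Z$. By (\ref{fe}), we have $\Psi(p+\alpha)=-X_p^{-1}\Psi(p)$ and $\Psi(p+\beta)=-Y_p\Psi(p)$. Hence $\Psi(p_1+p_2)/(\Psi(p_1)B(p_1,p_2))$ has periods $\alpha,\beta$ in $p_1$, and (\ref{liouville}) applies. The last claim holds since $\Phi(\nu-p)\to1$.
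\end{proof}

\subsection{A Fourier integral}
By a {\em contour} we mean a union of $r$ simple paths, one in each component of $\X$, which go from $\im L=-\infty$ to $\im L=+\infty$ and are vertical outside a compact set. For $u\notin\mathcal P$, the discrete sets $\mathcal P-u$ and $\mathcal Z-\beta$ are disjoint. The function $\re L$ is bounded above on the first and below on the second. So there is a contour $C$ with $\mathcal P-u$ on its left and $\mathcal Z-\beta$ on its right. Set
$$I(u,w):=\int_C\frac{\Phi(p+u)}{\Phi(p+\beta)}B(w,p)\,dL(p).$$
By Lemma \ref{Phi}(3), the integrand behaves like $B(w,p)$ at the upper end of $C$, and like a multiple of $B(u+w-\beta,p)$ at the lower end. So by (\ref{absB}), $I$ is independent of $C$ and holomorphic in the domain
\begin{equation}\label{domain}
u\notin\mathcal P,\qquad\re L(w)>0,\qquad\re L(u+w)<1.
\end{equation}

The following is a version of Ramanujan's integral for the quantum dilogarithm (cf. \cite{FKV} for $n=1$, and \cite{Di}).

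\begin{proposition}\label{integral}
In the domain (\ref{domain}), we have
$$I(u,w)=\frac r{\gamma\Phi(0)}\cdot\frac{\Phi(u)\Phi(w+\alpha)}{\Phi(u+w)}.$$
\end{proposition}

\begin{proof}
By analytic continuation, we may assume that $-\gamma^{-1}<\re L(u)<0$. Then $w$ ranges over a strip of width $>1$. Let $f(p)$ be the integrand, and write $I(w):=I(u,w)$.

By (\ref{fe}), the substitutions $p\mapsto p-\alpha$ and $p\mapsto p-\beta$ respectively act as follows:
\begin{align*}
(1-X_p)f(p)&\mapsto X_w(1-X_{u-\alpha}X_p)f(p),\\
(1-Y_uY_p)f(p)&\mapsto Y_w^{-1}(1-Y_p)f(p).
\end{align*}
All four functions have their left and right poles among those of $f$, so these substitutions do not change the integrals along $C$. Since $X_pB(w,p)=B(w-\alpha,p)$ and $Y_pB(w,p)=B(w+\beta,p)$, we obtain
\begin{align*}
(1-X_w)I(w)&=(1-X_{u+w-\alpha})I(w-\alpha),\\
(1-Y_w)I(w)&=(1-Y_{u+w})I(w+\beta),
\end{align*}
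whenever both arguments lie in the strip. The function $\Phi(w+\alpha)/\Phi(u+w)$ satisfies the same equations. So the ratio of $I(w)$ to this function extends to a meromorphic function on $\X$ with periods $\alpha,\beta$, and it is constant by (\ref{liouville}).

To find the constant, let $\im L(w)\to+\infty$, so that $\Phi(w+\alpha)/\Phi(u+w)\to1$. Move $C$ to the lines $\re L=\eta$, where $0<\eta<\gamma^{-1}$. The only pole crossed is $p=0$, and the integral along the new contour tends to $0$ by (\ref{absB}). Near $0$ we have $\Phi(p+\beta)=(1-e(\gamma L(p)/r))\Phi(p)$. Hence the constant is
$$-2\pi i\operatorname{Res}_{p=0}f\,dL=\frac{r\,\Phi(u)}{\gamma\Phi(0)},$$
as claimed.
\end{proof}

\subsection{Proof of Theorem \ref{dilog}}
Call $p\in\X$ {\em diagonal} if $X_p=Y_p$. The diagonal points are the points $(v,v)$, $v\in(\gamma-1)^{-1}\Lambda/\Z$, and $\Gamma$ is the group of their orbits under translation by $\nu$. The function $L$ is real on them, and $L(\nu)>0$. By (\ref{fe}) and Lemma \ref{Phi}, $\Phi$ is finite and nonzero at diagonal points, and it is constant on every orbit except $\Z\nu$. Define
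$$E^\pm(v):=\gamma^{-1/2}\,\Phi(v,v)/\Phi(0)\quad(v\ne0),\qquad E^\pm(0):=\gamma^{\pm1/2}.$$
Thus (1) holds, and by Lemma \ref{Phi}(2), $E^+(0)$ and $E^-(0)$ are the values of $\gamma^{-1/2}\Phi/\Phi(0)$ at $j\nu$ for $j\ge1$ and $j\le0$, respectively.

(2) We have $\Phi(\tau x,\tau y)=\Phi(x,y)\varphi(y)/\varphi(x)$. Evaluate this at $x=y=v\notin\Lambda$, using Lemma \ref{faddeev}.

(3) We have $g(v)=\Psi(v,v)/\Psi(0)$. So by Lemma \ref{Phi}(3), it suffices to show that $B$ induces $\langle\,,\rangle$ on diagonal points. By (\ref{mform}), the exponent in the definition of $B((v,v),(w,w))$ is
$$(1-\gamma^{-1})m(v)w+\big((\gamma-1)m(w)-rw\big)v=\omega((\gamma-1)v,w).$$

(4) If $u=0$ and $w\ne0$, both sides equal $\gamma-1$. Let $u\ne0$. Lift $u,w$ to diagonal points such that $L(w)\ge0$ and $L(u+w)<0$. Set
$$f(p):=\frac{\Phi(p+u)}{\Phi(p)}B(w,p),\qquad K(p):=\frac{Y_p}{Y_p-X_p}f(p).$$
By (\ref{absB}), $K$ decays exponentially at both ends of any contour (at the upper end because $Y_p/X_p$ does). Since $X_u=Y_u$ and $B(w,\nu)=1$, we get from (\ref{fe}) that
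$$f(p+\nu)-f(p)=\frac{(1-X_u)(Y_p-X_p)}{(1-X_uX_p)(1-Y_p)}f(p),$$
and hence
$$K(p+\nu)-K(p)=(1-X_u)\frac{\Phi(p+u+\alpha)}{\Phi(p+\beta)}B(w+\beta,p).$$
Let $C$ be a contour for $I(u+\alpha,w+\beta)$ which avoids the diagonal points. By Proposition \ref{integral},
\begin{equation}\label{side1}
\int_{C+\nu}K\,dL-\int_CK\,dL=\frac r{\gamma\Phi(0)}\cdot\frac{\Phi(u)\Phi(w+\nu)}{\Phi(u+w+\nu)}=\frac r{\gamma^{1/2}}\cdot\frac{E^+(u)E^+(w)}{E^-(u+w)}.
\end{equation}

We now compute the left hand side by residues. Let $\ell(p):=1$ if $p$ lies to the left of $C$, and $\ell(p):=0$ otherwise. A pole $p$ of $K$ is counted with the weight $\ell(p-\nu)-\ell(p)$. By the choice of $C$, for $j\ge0$ and $k\le0$ we have
\begin{equation}\label{sides}
\ell(j\alpha+k\beta-u)=1,\qquad\ell(-j\alpha-k\beta)=0.
\end{equation}
The poles of $f$ lie in $(\mathcal P-u)\cup\mathcal Z$, so they have weight $0$. The remaining poles of $K$ are the diagonal points, and at such a point
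$$2\pi i\operatorname{Res}_pK\,dL=\frac r{\gamma-1}f(p).$$

The weights along each $\nu$-orbit add up to $1$, and $f$ is constant on every orbit other than those of $0$ and $-u$. Since $\ell(0)=0$, the weights of the points $j\nu$ add up to $1$ over $j\le0$, and to $0$ over $j\ge1$. Since $\ell(-u)=1$, the weights of the points $j\nu-u$ add up to $0$ over $j\le0$, and to $1$ over $j\ge1$. Thus the left hand side of (\ref{side1}) equals
$$\frac r{\gamma-1}\sum_{v\in\Gamma}\frac{E^+(v+u)}{E^-(v)}\langle v,w\rangle.$$
This proves (4). \qed

\section{The braid relation}

Let $N\ge2$ and $q>1$. We call $(N,q)$ {\em admissible} if either $q+q^{-1}\in\Z$, or $N$ is odd and $q^2+q^{-2}\in\Z$. In this section and the next we fix an admissible pair. Set $\tau:=q$ if $q+q^{-1}\in\Z$, and $\tau:=q^2$ otherwise. Then
$$\ep:=q^2,\qquad\gamma:=q^{2N},\qquad\mu:=q^{N+1}$$
are powers of $\tau$, and $d:=[N]_q$ is an integer. We have
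\begin{equation}\label{factor}
\gamma-1=(\ep-1)q^{N-1}d,\qquad\gamma^{1/2}-\gamma^{-1/2}=hd.
\end{equation}

Consider the subgroup
$$A:=(\ep-1)\Gamma=d^{-1}\Lambda/\Lambda\subseteq\Gamma,$$
of order $d^2$. Its orthogonal complement is the group $\Gamma^\ep$ of elements fixed by $\ep$, which has order $h^2$. Therefore
$$\sigma(a,b):=\langle a,w\rangle,\quad\text{where }(\ep-1)w=b,$$
is a well defined bicharacter of $A$.

\begin{lemma}\label{sigma}
For all $a,b\in A$, we have $\sigma(a,a)=g(a)^{-1}$ and $\sigma(a,b)\sigma(b,\ep a)=1$.
\end{lemma}

\begin{proof}
Write $a=(\ep-1)v$ and $b=(\ep-1)w$. The function $g$ is even and $\ep$-invariant, and $g(0)=1$. Hence $g(v)^2=\langle v,v\rangle$, and
$$g(a)=g(v)^2\langle\ep v,v\rangle^{-1}=\langle v-\ep v,v\rangle=\sigma(a,a)^{-1}.$$
Also, $\sigma(b,\ep a)=\langle\ep w-w,\ep v\rangle=\langle w,v-\ep v\rangle=\sigma(a,b)^{-1}$.
\end{proof}

\begin{theorem}\label{braid}
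Let $U_1(a),U_2(a)$, $a\in A$, be elements of an algebra such that $U_i(0)=1$ and
\begin{equation}\label{Urel}
U_i(a)U_i(b)=\sigma(b,a)^{-1}U_i(a+b),\qquad U_2(b)U_1(a)=\sigma(a,b)U_1(a)U_2(b).
\end{equation}
Then the elements
$$R_i:=\frac1d\sum_{a\in A}E^+(a)U_i(a)$$
satisfy $R_i^2=hR_i+1$ and $R_1R_2R_1=R_2R_1R_2$.
\end{theorem}

\begin{proof}
For $b,c\in A$, set
$$\Xi(c,b):=\sum_{w\in\Gamma:\,(\ep-1)w=c-b}\frac{E^+(w)}{E^-(w+c)}.$$
We first claim that for $(b,c)\ne(0,0)$,
\begin{equation}\label{key}
\frac1{d^2}\sum_{a+a'=c}E^+(a)E^+(a')\sigma(a',b)\,U_i(a)U_i(a')=\frac{E^+(c)\,\Xi(c,b)}{hd}\,U_i(c).
\end{equation}
Indeed, write $a=v+c$ and $a'=-v$. By Lemma \ref{sigma}, $U_i(a)U_i(a')=g(v)^{-1}\sigma(v,c)U_i(c)$, while $E^+(-v)=g(v)/E^-(v)$. So the coefficient of $U_i(c)$ on the left is
$$\frac1{d^2}\sum_{v\in A}\frac{E^+(v+c)}{E^-(v)}\sigma(v,c-b).$$
The sum of $\langle v,w\rangle$ over all $w$ with $(\ep-1)w=c-b$ equals $h^2\sigma(v,c-b)$ for $v\in A$, and $0$ for $v\in\Gamma\setminus A$. Hence (\ref{key}) follows by summing Theorem \ref{dilog}(4), with $u=c$, over these $w$, and using (\ref{factor}).

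Take $b=0$ and $c\ne0$. Then $w+c=\ep w\ne0$ in the definition of $\Xi(c,0)$, so $\Xi(c,0)=h^2$ by Theorem \ref{dilog}(1),(2). Thus the coefficient of $U_i(c)$ in $R_i^2$ is $hE^+(c)/d$. The coefficient of $U_i(0)$ is
$$\frac1{d^2}\sum_{v\in A}\frac{E^+(v)}{E^-(v)}=1+\frac{\gamma-1}{d^2}=1+\frac{hE^+(0)}d.$$
This proves the Hecke relation.

Next, expand both sides of the braid relation in the monomials $U_1(c)U_2(b)$. For $b=c=0$, both coefficients equal $E^+(0)/d$ times the number just computed. Let $(b,c)\ne(0,0)$. By (\ref{Urel}) and (\ref{key}), the coefficient in $R_1R_2R_1$ is
$$\frac{E^+(b)E^+(c)}{hd^2}\,\Xi(c,b).$$
In $R_2R_1R_2$, moving $U_1(c)$ to the left of $U_2(a)U_2(a')$, where $a+a'=b$, past the first factor produces the scalar
$$\sigma(c,a)=\sigma(c,b)\sigma(c,a')^{-1}=\sigma(c,b)\sigma(a',\ep c).$$
So by (\ref{key}), the coefficient is
$$\frac{E^+(b)E^+(c)}{hd^2}\,\sigma(c,b)\,\Xi(b,\ep c).$$

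It remains to show that $\sigma(c,b)\Xi(b,\ep c)=\Xi(c,b)$. Let $(\ep-1)w=b-\ep c$. By Theorem \ref{dilog}(3) and Lemma \ref{sigma},
$$\frac{g(w)}{g(w+b)}=g(b)^{-1}\langle b,w\rangle^{-1}=\sigma(b,b)\,\sigma(b,b-\ep c)^{-1}=\sigma(c,b)^{-1}.$$
Therefore
$$\sigma(c,b)\frac{E^+(w)}{E^-(w+b)}=\frac{E^+(-w-b)}{E^-(-w)}.$$
Set $w_1:=-\ep^{-1}(w+b)$. Then $w_1$ runs over the solutions of $(\ep-1)w_1=c-b$, and we have $-w-b=\ep w_1$ and $-w=w_1+c$. By Theorem \ref{dilog}(2), the last fraction equals $E^+(w_1)/E^-(w_1+c)$. Summing over $w$ completes the proof.
\end{proof}

\section{The fiber functors}

Set $\delta:=q^{N+1}+q^{-N-1}\in\Z$, and let $\chi(z):=z^2-\delta z+1$ be the minimal polynomial of $\mu$.

\begin{theorem}\label{mainth}
Let $(N,q)$ be admissible, and let $d=[N]_q$. The following hold:
\begin{enumerate}
\item If $\chi$ has a root modulo every prime $\ell<N$ dividing $d$, then $\Rep(PGL_q(N))$ has a pivotal fiber functor.
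\item If $\chi$ has a root modulo $d$, then $\Rep(GL_q(N))$ has a pivotal fiber functor.
\end{enumerate}
In each case the category is the category of comodules over a cosemisimple coquasitriangular Hopf algebra with $S^2=\id$, in which the dimensions of the comodules are the quantum dimensions. The fiber functor comes neither from a Hopf $2$-cocycle nor from a proper Levi subgroup.
\end{theorem}

\begin{proof}
The last two assertions follow from (1) and (2) by Subsection 2.1.

We first find units $s_i\in\Z/d$, $i\in\Z$, such that
\begin{equation}\label{seq}
s_i+s_{i+1}^{-1}=\delta.
\end{equation}
In case (2), let all $s_i$ be equal to a root of $\chi$.

In case (1), let $\ell$ be a prime dividing $d$, and consider the transformation $s\mapsto(\delta-s)^{-1}$ of $\mathbb P^1(\mathbb F_\ell)$. We claim that it has an orbit which avoids $\infty$, and hence also $0$. If $\chi$ has a root in $\mathbb F_\ell$, this root is a fixed point. Otherwise $\ell\ge N$. By (\ref{factor}), $\mu^{2N}=\gamma^{N+1}\equiv1$ modulo $d\Lambda$. So the $N$-th powers of the two roots of $\chi$ in $\mathbb F_{\ell^2}$ are both $1$ or both $-1$. These distinct roots are the eigenvalues of the matrix of our transformation. Hence each orbit has at most $N<\ell+1$ points, which proves the claim. Now choose $s_0\in\Z/d$ whose reduction modulo each $\ell$ lies in such an orbit, and define the other $s_i$ by (\ref{seq}).

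Next we realize the relations (\ref{Urel}) on tensor products. Identify $A$ with $\Lambda/d\Lambda\cong(\Z/d)^2$ by multiplication by $d$, and set $\zeta:=e(1/d)$. If $b/d=(\ep-1)w$, then by (\ref{mform}) and (\ref{factor}),
$$\langle a/d,w\rangle=e\big(\omega(q^{N-1}a,(\ep^{-1}-1)w)\big)=\zeta^{-\omega(\mu a,b)}.$$
Thus, under this identification,
\begin{equation}\label{sigmaform}
\sigma(a,b)=\zeta^{\omega(b,\mu a)},\qquad\sigma(a,b)/\sigma(b,a)=\zeta^{-\delta\omega(a,b)}.
\end{equation}

Let $V_i:=\CC^d$, and let $W(a)$, $a\in A$, be the Weyl--Heisenberg operators on it. They form a projective representation of $A$ with $W(0)=1$ and
$$W(a)W(b)=\zeta^{\omega(a,b)}W(b)W(a).$$
They are a basis of $\End(\CC^d)$, and $\Tr W(a)=0$ for $a\ne0$. Choose automorphisms $P_i$ of the $\Z/d$-module $A$ with $\det P_i=-s_i$, and set $Q_i:=-s_i^{-1}P_i\mu$. Since $\det\mu=1$, we have
\begin{equation}\label{PQ}
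\det P_i+\det Q_{i+1}=-\delta,\qquad\omega(P_ib,Q_ia)=\omega(b,\mu a).
\end{equation}

The operators $W(P_ia)\ot W(Q_{i+1}a)$ on $V_i\ot V_{i+1}$ form a projective representation of $A$. By (\ref{sigmaform}) and (\ref{PQ}), its commutator is $\sigma(a,b)/\sigma(b,a)$, which is also the commutator of the $2$-cocycle $\sigma(b,a)^{-1}$. Two $2$-cocycles on a finite commutative group with the same commutator are cohomologous. So we can rescale these operators to operators $U_i(a)$ which satisfy the first relation in (\ref{Urel}). The operators $U_i(a)$ and $U_{i+1}(b)$ overlap only in $V_{i+1}$, so by (\ref{sigmaform}) and (\ref{PQ}),
$$U_{i+1}(b)U_i(a)=\zeta^{\omega(P_{i+1}b,Q_{i+1}a)}U_i(a)U_{i+1}(b)=\sigma(a,b)U_i(a)U_{i+1}(b).$$
In case (2), we make all the choices independently of $i$.

Finally, we check the conditions of Proposition \ref{hecke} for $R_i:=d^{-1}\sum_aE^+(a)U_i(a)$. Condition (1) is Theorem \ref{braid}. Both partial traces of $U_i(a)$ vanish for $a\ne0$, so both partial traces of $R_i$ equal $E^+(0)\id=q^N\id$. This is condition (2). The map in condition (3) has the form
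$$x\mapsto\sum_{a\in A}c_a\Tr\big(W(Q_{i+1}a)x\big)W(P_ia),$$
where $c_a\ne0$ for all $a$, since $E^+$ has no zeros. Hence it is bijective, and the theorem follows.
\end{proof}

\begin{corollary}\label{families}
The following hold:
\begin{enumerate}
\item Let $N\ge2$, and let $q+q^{-1}>2$ be an integer congruent to $2$ modulo $(N-1)!$. Then $\Rep(PGL_q(N))$ has a pivotal fiber functor.
\item Let $N\geq 3$ be odd, and let $q-q^{-1}$ be a positive even integer. Then $\Rep(GL_q(N))$ has a pivotal fiber functor.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The number $\delta$ is the value at $q+q^{-1}$ of an integer polynomial whose value at $2$ is $2$. So $\chi(1)=2-\delta$ is divisible by every prime $\ell<N$.

(2) We have $\ep+\ep^{-1}=h^2+2$, so $(N,q)$ is admissible. All the integers $\ep^j+\ep^{-j}$ are even, so $d=1+\sum_{j=1}^{(N-1)/2}(\ep^j+\ep^{-j})$ is odd. Since $\mu^2=\gamma\ep\equiv\ep$ modulo $d\Lambda$, taking traces gives $\delta^2-2\equiv h^2+2$ modulo $d$. Hence $(\delta+h)/2$ is a root of $\chi$ in $\Z/d$.
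\end{proof}

\begin{example}
For $q=1+\sqrt2$, we get Hecke symmetries of rank $N=3,5,7,\dots$ on spaces of dimension $d=7,41,239,\dots$. For $q=(1+\sqrt5)/2$ and $N=5$, we have $d=11$, $\delta=18$ and $\chi(3)=-44$, so Theorem \ref{mainth}(2) applies as well.
\end{example}

\begin{remark}
Our method needs $q\ne1$. It does not decide whether the classical category $\Rep(G)$ over $\CC$ has fiber functors of a similar, essentially higher rank, nature. Also, we do not claim that the functors in Theorem \ref{mainth} are unitary.
\end{remark}

\section{Unitary fiber functors for $SU_q(3)$}

Let $d>3$ be an integer, let $\zeta:=e(1/d)$, and define $q>1$ by $[3]_q=d$, so that $[2]_q^2=d+1$. For $\psi:\Z/d\to\CC$, set
$$f_s(n):=\overline{\psi(n)}\psi(n+s),\qquad\widehat f_s(b):=\sum_nf_s(n)\zeta^{bn}.$$
A unit vector $\psi$ is called {\em fiducial} if $|\widehat f_s(b)|^2=1/(d+1)$ for all $(s,b)\ne(0,0)$. Equivalently, its orbit under the Weyl--Heisenberg group spans $d^2$ equiangular lines.

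We use Kuperberg's presentation of $\Rep(SU_q(3))$ \cite{Ku1} (see \cite{El} for numerical values of $q$). It says that this category is the additive idempotent completion of the pivotal category generated by an object $V$, with dual $\overline V$, and by rotation invariant morphisms $\Omega:\mathbf 1\to V^{\ot3}$ and $\Omega^\dagger:V^{\ot3}\to\mathbf 1$, subject to the following relations. Both circles equal $[3]_q$, and
\begin{equation}\label{spider}
\iota^\dagger\iota=[2]_q,\qquad H^\dagger H=1+\eta\eta^\dagger.
\end{equation}
Here $\iota:\overline V\to V\ot V$ is obtained from $\Omega$ by bending the last leg, $\eta:\mathbf 1\to V\ot\overline V$ is the cup, $\dagger$ denotes the reflection of diagrams, and
$$H:=(\iota^\dagger\ot1)(1\ot\iota):V\ot\overline V\to\overline V\ot V.$$
(We have changed the sign of $\Omega^\dagger$ relative to \cite{Ku1}.) The cups and caps can be taken to be the standard solutions of the conjugate equations. The space of invariants in $V^{\ot3}$ is one dimensional, and the relations fix only the product of the normalizations of $\Omega$ and $\Omega^\dagger$. So we can take $\Omega^\dagger$ to be the adjoint of $\Omega$, and then $\dagger$ is the $C^*$-involution.

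\begin{theorem}\label{unitary}
Suppose that $t^2+t+1=0$ for some $t\in\Z/d$, and let $\psi\in\CC^d$ be a fiducial vector. Set
$$c_{ijk}:=\begin{cases}\psi(i-t^2j)&\text{if }i+tj+t^2k=0,\\0&\text{otherwise,}\end{cases}\qquad i,j,k\in\Z/d.$$
Then $\Rep(SU_q(3))$ has a unitary pivotal fiber functor $F$ such that $F(V)=\CC^d$ and $F(\Omega)=[2]_q^{1/2}\sum c_{ijk}\,e_i\ot e_j\ot e_k$.
\end{theorem}

\begin{proof}
Send the cups and caps to the standard ones for $\CC^d$, and $\Omega^\dagger$ to the adjoint of $F(\Omega)$. Both circles equal $d=[3]_q$.

Since $t^3=1$, the condition $i+tj+t^2k=0$ is cyclically invariant. Under this condition, $j-t^2k=i+(1+t)j=i-t^2j$. So $c_{ijk}=c_{jki}$, i.e., $F(\Omega)$ is rotation invariant.

The vectors $\sum_{i,j}c_{ijk}e_i\ot e_j$, $k\in\Z/d$, have disjoint supports, and each has squared norm $\sum_j|\psi(j-t^2k)|^2=1$. This gives the first relation in (\ref{spider}).

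For the second relation, we have
$$F(H)(e_i\ot\overline e_l)=[2]_q\sum_{j,k,m}\overline{c_{ijm}}\,c_{ljk}\,\overline e_m\ot e_k.$$
Write $l=i+s$. A term can be nonzero only if $j=-tk-t^2l$ and $m=k+ts$. Then $i-t^2j=k-t^2i+ts$, and $l-t^2j$ exceeds this by $s$. Thus
$$F(H)(e_i\ot\overline e_{i+s})=[2]_q\sum_kf_s(k-t^2i+ts)\,\overline e_{k+ts}\ot e_k.$$
It follows that
$$F(H)\Big(\sum_i\zeta^{-bt^2i}e_i\ot\overline e_{i+s}\Big)=[2]_q\,\widehat f_s(b)\sum_k\zeta^{-b(k+ts)}\,\overline e_{k+ts}\ot e_k.$$
As $(s,b)$ varies, the sums on each side form an orthogonal basis of vectors of norm $\sqrt d$. Hence $F(H)^*F(H)$ is diagonal in the first basis, with eigenvalues $(d+1)|\widehat f_s(b)|^2$. For $(s,b)=(0,0)$, the basis vector is $F(\eta)$ and the eigenvalue is $1+d$. All the other eigenvalues equal $1$, precisely because $\psi$ is fiducial. This is the second relation in (\ref{spider}).

So $F$ is a well defined pivotal tensor functor. It respects the adjoints of the generators, so it is unitary.
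\end{proof}

\begin{example}\label{seven}
Let $d=7$ and $t=2$, so that $q=1+\sqrt2$. Fiducial vectors in this dimension are known \cite{Ap}, and we verify one for completeness. Choose $z$ with $|z|=1$ and $z+\overline z=(1+\sqrt2)^{1/2}$. Set $k_j:=z^j+\overline z^j$, $x:=-\sqrt2\,k_1$, and
$$(\psi(0),\dots,\psi(6)):=(x,z,z,\overline z,z,\overline z,\overline z).$$
Then
$$x^2=2+2\sqrt2,\quad xk_1=-2-\sqrt2,\quad k_2=\sqrt2-1,\quad k_4=1-2\sqrt2,$$
and $\|\psi\|^2=\sqrt8\,(1+2\sqrt2)$. So $\psi/\|\psi\|$ is fiducial if $|\widehat f_s(b)|=1+2\sqrt2$ for all $(s,b)\ne(0,0)$.

For $s=0$ and $b\neq0$, we have $\widehat f_0(b)=x^2-1=1+2\sqrt2$. Since $\psi(2n)=\psi(n)$ and $\psi(-n)=\overline{\psi(n)}$, it remains to treat $s=1$. We have
$$f_1=(xz,1,\overline z^2,z^2,\overline z^2,1,xz).$$
The autocorrelations $\sum_n\overline{f_1(n)}f_1(n+j)$ are
\begin{align*}
2x^2+5&=(1+2\sqrt2)^2&&\text{for }j=0,\\
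xk_1+k_2+k_4+x^2&=0&&\text{for }j=\pm1,\\
xk_1k_2+k_2+1&=0&&\text{for }j=\pm2,\pm3.
\end{align*}
Hence $|\widehat f_1(b)|=1+2\sqrt2$ for all $b$.
\end{example}

\begin{corollary}\label{kac}
For $q=1+\sqrt2$, there exists a compact quantum group of Kac type which is unitarily monoidally equivalent to $SU_q(3)$. It has the fusion rules of $SU(3)$, its fundamental representation has dimension $7$, and its dual discrete quantum group has property (T).
\end{corollary}

\begin{proof}
Apply Woronowicz's Tannaka--Krein duality to the functor given by Theorem \ref{unitary} and Example \ref{seven}. The functor is pivotal, so the resulting quantum group is of Kac type. By Arano's theorem \cite{Ar}, the category $\Rep(SU_q(3))$ has property (T) for $q\ne1$. For a compact quantum group of Kac type, property (T) of the representation category is equivalent to property (T) of the dual \cite{Ar,PV}.
\end{proof}

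\begin{remark}
The same conclusion holds, with $[3]_q=d$, for every $d>3$ to which Theorem \ref{unitary} applies, e.g., for $d=13$ and $d=19$ by \cite{SG}. Zauner's conjecture would give it for all primes $d\equiv1\pmod3$. We do not prove that there are infinitely many unitary examples.
\end{remark}

\end{document}
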